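\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{The threshold for wave breaking\\ in the short-pulse equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The short-pulse equation is the Ostrovsky--Hunter equation with a cubic
nonlinearity. We determine its threshold for wave breaking in a periodic
domain. Let $\Theta$ be twice the sum of the arguments of the periodic and
antiperiodic Lax eigenvalues in the first quadrant. Every solution with
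$\Theta<\pi/2$ is global, whereas an open dense subset of the data with
$\Theta>\pi/2$ leads to breaking in finite time. It follows that every
nonzero periodic wave, however small, can be made to break by an arbitrarily
small subharmonic perturbation. On an infinite line, we obtain the
corresponding criterion for global existence in terms of the transmission
coefficient. It covers a neighborhood of every smooth pulse.
\end{abstract}

\section{Introduction}

The short-pulse equation
\begin{equation}
\label{SP}
\left\{ \begin{array}{l} \left(u_t-\frac12 u^2u_x\right)_x=u, \quad t>0,\\
u(0,x)=u_0(x), \end{array}\right.
\end{equation}
was derived by Sch\"afer \& Wayne \cite{SW} for ultra-short optical pulses.
It is the cubic counterpart of the Ostrovsky--Hunter equation
$(u_t+uu_x)_x=u$ for long waves in a rotating fluid. In both models a
low-frequency dispersion competes with nonlinear steepening, and the basic
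problem is to decide from $u_0$ which of the two prevails. We say that a
solution breaks at a finite time $T$ if
\begin{equation}
\label{breaking}
\limsup_{t\uparrow T}\|u_x(t,\cdot)\|_{L^\infty}=\infty,
\qquad \sup_{t<T}\|u(t,\cdot)\|_{L^\infty}<\infty .
\end{equation}

For the Ostrovsky--Hunter equation, sufficient conditions for breaking were
found by Hunter \cite{Hu} and by Liu, Pelinovsky \& Sakovich \cite{LPS}.
Global existence holds under the pointwise condition $1-3u_0''>0$
\cite{GHJ,GP}. For equation (\ref{SP}), global existence was obtained from the
conserved quantities
$$
E_1=\int\left(\sqrt{1+u_x^2}-1\right)dx,\qquad
E_2=\int\frac{u_{xx}^2}{(1+u_x^2)^{5/2}}\,dx .
$$
In scale-invariant form, the result reads as follows \cite{PS,LPS2}.

\begin{theorem}[Pelinovsky \& Sakovich, 2010]
\label{theorem-PS}
If $u_0\in H^2(\R)$ and $2\sqrt{2E_1E_2}<1$, then the solution of (\ref{SP})
exists in $H^2(\R)$ for all times.
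\end{theorem}

Sufficient conditions for breaking in (\ref{SP}) were given in \cite{LPS2},
on a line and on a circle, by the method of characteristics. On a line, a
spectral sufficient condition was deduced from long-time asymptotics in
\cite{BSZ}. A wide gap separates the two kinds of results. For example, the
exact pulses of \cite{SS2} depend on a parameter $m$ and remain smooth for
$m<\sin\frac{\pi}{8}\approx0.383$, but Theorem \ref{theorem-PS} applies to
them only for $m<\frac1{32}$.

We shall close the gap in a periodic domain. For $u_0$ of period $\ell$,
consider the spectral problem of Sakovich \& Sakovich \cite{SS1} in the form
\begin{equation}
\label{Lax-x}
\Psi_x=i\lambda\begin{pmatrix}0&1+iu_0'\\ 1-iu_0'&0\end{pmatrix}\Psi .
\end{equation}
Let $\Delta(\lambda)$ be half the trace of its monodromy matrix. The zeros
$\lambda_j$ of $1-\Delta^2$ are the periodic and antiperiodic eigenvalues.
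Counting them with multiplicity, we set
\begin{equation}
\label{Theta}
\Theta(u_0)=2\sum_{\re\lambda_j>0,\ \im\lambda_j>0}\arg\lambda_j .
\end{equation}
This is a continuous conserved functional on $H^2$. We prove that
$\arctan|u_x|\le\Theta(u_0)$ for every solution, so that all solutions with
$\Theta(u_0)<\pi/2$ are global (Theorem \ref{theorem-global}). We then prove
that generic solutions saturate this bound (Theorem \ref{theorem-breaking}).
Thus, {\em on an open dense set of periodic data, the wave breaks if and only
if $\Theta(u_0)>\pi/2$}. The statement would be false without an exceptional
set (Remark \ref{remark-exception}).

The threshold is not a local property of the data. If a nonzero wave is
repeated $n$ times, then $\Theta$ grows at least linearly in $n$. Hence every
nonzero periodic wave breaks under suitable, arbitrarily small, subharmonic
perturbations (Corollary \ref{corollary-sub}). In particular, no condition of
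the type $1-3u_0''>0$ can guarantee global existence for (\ref{SP}).

On an infinite line we find the analogue of $\Theta$ and prove the same bound
for all data in $H^2(\R)$ (Theorem \ref{theorem-line}). This contains Theorem
\ref{theorem-PS} and is exact on the pulses. We prove no converse on the line,
and our method gives no estimate of the breaking time on the circle.

We use the transformation of (\ref{SP}) to the sine--Gordon equation
\cite{SS1,PS} and the classical description of real finite-gap tori
\cite{DN,EF}. The closest relatives of our bound are the formulas of Bertola
\& Tovbis \cite{BT} and Wright \cite{Wr} for the maximal amplitude of
finite-gap solutions of the focusing nonlinear Schr\"odinger equation. To show
that the bound is approached in time without changing the period, we use
isoperiodic deformations in the sense of Grinevich \& Schmidt \cite{GS}. The
resulting non-resonance lemma is in the spirit of the results of Krichever and
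of Bikbaev \& Kuksin for the Korteweg--de Vries equation; see \cite{BK}.

Section 2 contains the a priori bound and global existence in a periodic
domain. Wave breaking above the threshold is proved in Section 3. Section 4
treats the infinite line. Appendix A gives the approximation by finite-gap
profiles that is needed in Section 3.

\section{Global existence in a periodic domain}

Let $\mathcal X_\ell$ be the space of real functions in $H^2(\R/\ell\Z)$ with
zero mean. We rely on the following local theory \cite{SW,LPS2}. For $u_0$ in
$\mathcal X_\ell$ or in $H^2(\R)$, problem (\ref{SP}) has a unique maximal
solution, which is continuous on $[0,T)$ with values in the same space. Its
$L^2$ norm is conserved, and its $H^2$ norm is unbounded if $T<\infty$.

\begin{lemma}
\label{lemma-char}
Let $x=X(0,y)$ be the parametrization of the graph of $u_0$ by arc length $y$.
Define
$$
X_t=-\tfrac12u^2(t,X),\qquad U=u(t,X),\qquad w=\arctan u_x(t,X).
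$$
Then
\begin{equation}
\label{SG}
X_y=\cos w,\qquad U_y=\sin w,\qquad w_t=U .
\end{equation}
If $T<\infty$, then $\sup_{t<T}\|w(t,\cdot)\|_{L^\infty}=\pi/2$. On a circle,
$T<\infty$ implies (\ref{breaking}).
\end{lemma}

\begin{proof}
Equation (\ref{SP}) states that
$(\partial_t-\frac12u^2\partial_x)u_x=u(1+u_x^2)$, which gives $w_t=U$. The
functions $X_y$ and $\cos w$ agree at $t=0$ and both solve
$Z_t=-(U\tan w)Z$. Hence $X_y=\cos w$ and $U_y=u_xX_y=\sin w$.

Suppose that $T<\infty$ and that $\cos w$ stays away from zero. Then $U$ is
bounded in $L^2(dy)$, and the equations $w_t=U$, $w_{yt}=\sin w$ bound $w$ in
$H^1(dy)$. Since $u_x=\tan w$ and $u_{xx}=w_y/\cos^3w$, the $H^2$ norm of $u$
is bounded, which is impossible. On a circle, $u$ is bounded because it has
zero mean and the length of its graph is constant.
\end{proof}

The dilation $u\mapsto c\,u(ct,x/c)$ preserves equation (\ref{SP}), the
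slopes, and $\Theta$. We use it to give one period of the graph the length
$\pi$. In this way $\mathcal X_\ell$ becomes homeomorphic to
$$
\mathcal W=\left\{w\in H^1(\R/\pi\Z):\ \|w\|_{L^\infty}<\frac\pi2,\ \
\int_0^\pi\sin w\,dy=0\right\},
$$
and we work in $\mathcal W$ from now on. Problem (\ref{Lax-x}) takes the form
\begin{equation}
\label{Lax}
\Psi_y=i\lambda H\Psi,\qquad
H=\begin{pmatrix}0&e^{iw}\\ e^{-iw}&0\end{pmatrix}.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Equations (\ref{SG})
imply
\begin{equation}
\label{curvature}
i\lambda H_t-V_y+[i\lambda H,V]=0,\qquad
V=\frac{iU}{2}\sigma_3-\frac{i}{4\lambda}\sigma_1 .
\end{equation}
Therefore the monodromy matrix $M$ of (\ref{Lax}) over $[y,y+\pi]$ satisfies
$M_y=[i\lambda H,M]$ and $M_t=[V,M]$, and $\Delta=\frac12\tr M$ depends on
neither $y$ nor $t$. Adding a constant to $w$ does not change $\Delta$ either.

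We have $M(0)=I$, $M(-\lambda)=\sigma_3M(\lambda)\sigma_3$, and
$M(\lambda)\in SU(2)$ for real $\lambda$. Hence
\begin{equation}
\label{monodromy}
M=\Delta I+i\lambda\begin{pmatrix}\lambda B&F\\ F^*&-\lambda B\end{pmatrix},
\end{equation}
where $\Delta$, $B$, $F$ are entire functions of $\zeta=\lambda^2$, the first
two are real, and $F^*(\zeta)=\overline{F(\bar\zeta)}$. Moreover,
$F(0)=\int_0^\pi e^{iw}dy$, which is positive for $w\in\mathcal W$. The
identity $\det M=1$ becomes
\begin{equation}
\label{det}
P:=\frac{1-\Delta^2}{\zeta}=FF^*+\zeta B^2 .
\end{equation}

\begin{lemma}
\label{lemma-zeros}
Let $w\in H^1(\R/\pi\Z)$ and $\|w\|_{L^\infty}<\pi/2$. Then $P>0$ on
$(-\infty,0]$, and
$$
F=F(0)\prod_{n\ge1}\Big(1-\frac{\zeta}{\mu_n}\Big),\qquad
P=P(0)\prod_{n\ge1}\Big(1-\frac{\zeta}{\zeta_n}\Big)
\Big(1-\frac{\zeta}{\bar\zeta_n}\Big),
$$
where $\im\zeta_n\ge0$ and
\begin{equation}
\label{l2}
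\sum_{n\ge1}\left(|\sqrt{\mu_n}-n|^2+|\sqrt{\zeta_n}-n|^2\right)\le C .
\end{equation}
For every large $n_0$, the numbers $\sqrt{\mu_n}$ and $\sqrt{\zeta_n}$ lie in
$|\lambda-n|<\frac14$ if $n>n_0$, and in $|\lambda|<n_0+\frac12$ if
$n\le n_0$. Both $C$ and $n_0$ can be chosen locally uniformly in $w$. The
functional $\Theta=\sum_n\arg\zeta_n$ is finite and continuous.
\end{lemma}

\begin{proof}
For $\lambda=i\kappa$ with $\kappa>0$, every nonzero vector solution of
(\ref{Lax}) satisfies
\begin{equation}
\label{cone}
\frac{d}{dy}(\sigma_1\Psi,\Psi)=-2\kappa\cos w\,|\Psi|^2<0 .
\end{equation}
So no Floquet multiplier is unimodular, $\Delta^2>1$, and $P(-\kappa^2)>0$.
By (\ref{det}), $P(0)>0$ and $P\ge0$ on $(0,\infty)$. Thus the real zeros of
$P$ are positive and have even multiplicity.

The substitution $\Psi=e^{iw\sigma_3/2}\Phi$ gives the Zakharov--Shabat system
\begin{equation}
\label{ZS}
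\Phi_y=i(\lambda\sigma_1-\rho\sigma_3)\Phi,\qquad \rho=\tfrac12w_y\in L^2 .
\end{equation}
Its monodromy matrix has the standard representation
$e^{i\pi\lambda\sigma_1}+\int_{-\pi}^{\pi}K(s)e^{i\lambda s}ds$, obtained from
the Picard series. The map $\rho\mapsto K$ is continuous in $L^2$ and bounded
on bounded sets. Consequently, the functions
\begin{equation}
\label{PW}
\Delta-\cos\pi\lambda,\qquad h_1=e^{-iw(y)}\lambda F-\sin\pi\lambda,\qquad
h_2=\zeta B
\end{equation}
of $\lambda$ belong to the Paley--Wiener space. They are
$o(e^{\pi|\im\lambda|})$ at infinity, and their maxima over the discs
$|\lambda-n|\le\frac14$ are square summable. Since
$$
1-\Delta^2=(\sin\pi\lambda+h_1)(\sin\pi\lambda+h_1^*)+h_2^2,
$$
Rouch\'e's theorem gives the location of the zeros. At each zero,
$|\sin\pi\lambda|$ is bounded by a multiple of $|h_1|+|h_1^*|+|h_2|$, which
gives (\ref{l2}). The products follow from Hadamard's theorem, as $F$ and $P$
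have order $\frac12$ in $\zeta$.

By (\ref{l2}), $\sum_{n>n_0}\arg\zeta_n=O(n_0^{-1/2})$ locally uniformly in
$w$. The other zeros move continuously and avoid $(-\infty,0]$. Hence $\Theta$
is continuous.
\end{proof}

The main result of this section comes from the fact that the last term in
(\ref{det}) changes sign at $\zeta=0$.

\begin{theorem}
\label{theorem-global}
For every $u_0\in\mathcal X_\ell$, the solution of (\ref{SP}) satisfies
\begin{equation}
\label{bound}
\arctan\|u_x(t,\cdot)\|_{L^\infty}\le\Theta(u_0),\qquad t\in[0,T).
\end{equation}
If $\Theta(u_0)<\pi/2$, then $T=\infty$.
\end{theorem}

\begin{proof}
Fix $t$ and the base point $y$. By (\ref{det}) and Lemma \ref{lemma-zeros},
\begin{equation}
\label{signs}
|F(r)|^2\le P(r),\qquad |F(-r)|^2\ge P(-r)>0,\qquad r>0 .
\end{equation}
In particular, $\arg\mu_n\in(-\pi,\pi)$, and these arguments are absolutely
summable by (\ref{l2}).

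We first recover $w(y)$ from the zeros of $F$. The argument of
$1+\kappa^2/\mu_n$ lies between $0$ and $-\arg\mu_n$, and tends to the latter
as $\kappa\to\infty$. On the other hand, (\ref{PW}) gives
$F(-\kappa^2)\sim e^{iw(y)}\kappa^{-1}\sinh\pi\kappa$. Since $F(0)>0$,
dominated convergence yields
\begin{equation}
\label{trace}
w(y)\equiv-\sum_{n\ge1}\arg\mu_n \pmod{2\pi}.
\end{equation}

Next we compare the zeros of $F$ and $P$. Put
$k_\mu(r)=\log|(\mu-r)/(\mu+r)|$. Expanding the logarithm for $r<|\mu|$ and
for $r>|\mu|$, we find
\begin{equation}
\label{integral}
\int_0^\infty k_\mu(r)\frac{dr}{r}
=-4\sum_{j\ {\rm odd}}\frac{\cos(j\arg\mu)}{j^2}
=\pi\left(|\arg\mu|-\frac\pi2\right).
\end{equation}
By the product formulas and (\ref{signs}), for almost every $r>0$,
\begin{equation}
\label{series}
\sum_{n\ge1}\big(k_{\mu_n}(r)-k_{\zeta_n}(r)\big)
=\frac12\log\left(\frac{|F(r)|^2}{P(r)}\cdot\frac{P(-r)}{|F(-r)|^2}\right)\le0 .
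\end{equation}
This series converges absolutely in $L^1(dr/r)$. To see this, let
$\delta_n=|\log(\mu_n/\zeta_n)|$ with $n$ large. The gradient of $k_\mu(r)$
with respect to $\log\mu$ has length $2|\mu|r/|\mu^2-r^2|$. We use this bound
where $|\log(r/|\mu_n|)|>2\delta_n$, and integrate the two logarithms
separately on the remaining interval. The result is
$$
\|k_{\mu_n}-k_{\zeta_n}\|_{L^1(dr/r)}\le C\delta_n\log(1/\delta_n)\le
C'\delta_n^{3/4}.
$$
This is summable by H\"older's inequality, because $(n\delta_n)$ is square
summable.

Integrating (\ref{series}) and using (\ref{integral}), we obtain
$\sum_n|\arg\mu_n|\le\sum_n\arg\zeta_n=\Theta$. Since $|w(y)|<\pi/2$, formula
(\ref{trace}) gives $|w(y)|\le\Theta$. As $\Delta$ is independent of $y$ and
$t$, this is (\ref{bound}). The last assertion follows from Lemma
\ref{lemma-char}.
\end{proof}

\section{Wave breaking in a periodic domain}

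We call $w\in\mathcal W$ a {\em finite-gap profile} if $P$ has exactly $2g$
non-real zeros, with $1\le g<\infty$, and they are all simple. The following
lemma is proved in Appendix A.

\begin{lemma}
\label{lemma-density}
Finite-gap profiles are dense in $\mathcal W$. The functional $\Theta$ is not
constant on any neighborhood of a finite-gap profile.
\end{lemma}

We shall see that a finite-gap profile lies on an invariant torus on which
$|w|$ reaches the value $\Theta$. The main step is to perturb this torus,
keeping the spatial period fixed, so that every orbit becomes dense in it.

Let $R(\zeta)=\prod_{i=1}^{2g}(1-\zeta/z_i)$ be a real polynomial with distinct
non-real roots, and let $R_{2g}>0$ be its leading coefficient. Consider pairs
of polynomials $(f,\beta)$ such that $f(0)=1$, $\deg f\le g$, $\beta$ is real,
and $\deg\beta<g$. Define
$$
\mathcal T_R=\{(f,\beta):\ ff^*+\zeta\beta^2=R\},\qquad
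\Theta_R=\sum_{\im z_i>0}\arg z_i .
$$
The set $\mathcal T_R$ is compact, since $|f|^2+\zeta\beta^2=R$ for
$\zeta>0$. On this set $f$ has $g$ zeros $\mu_j$, none of them in
$(-\infty,0]$. We put
$$
W=-\sum_{j=1}^g\arg\mu_j,\qquad U=-\tfrac12\beta(0).
$$
The leading coefficient of $f$ is then $(-1)^g\sqrt{R_{2g}}\,e^{iW}$. Taking
$\beta=0$ and all zeros of $f$ in one half-plane, we see that
\begin{equation}
\label{extremal}
W\ \mbox{takes both values}\ \pm\Theta_R\ \mbox{on}\ \mathcal T_R .
\end{equation}
The two systems
\begin{align}
f_y&=-2i\zeta e^{iW}\beta, & \beta_y&=i(e^{iW}f^*-e^{-iW}f), \label{y-flow}\\
f_t&=iUf+\tfrac i2\beta, & \beta_t&=\tfrac{i}{4\zeta}(f-f^*) \label{t-flow}
\end{align}
preserve this class of pairs and the polynomial $ff^*+\zeta\beta^2$. The
leading coefficient of $f_t$ and the constant term of $\beta_y$ give
\begin{equation}
\label{SG-torus}
W_t=U,\qquad U_y=\sin W .
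\end{equation}

A finite-gap profile $w$ defines a $\pi$-periodic orbit of (\ref{y-flow}).
Indeed, let $h=F(0)\prod_{\zeta_n\in\R}(1-\zeta/\zeta_n)$. By (\ref{det}), $h$
divides both $F$ and $B$. By the count of zeros in Lemma \ref{lemma-zeros},
$R=P/h^2$ and $f=F/h$ are polynomials of degrees $2g$ and $g$. Then
(\ref{det}) shows that $\beta=B/h$ is a polynomial of degree less than $g$.
We have $\Theta_R=\Theta(w)$, and $W\equiv w$ modulo $2\pi$ by (\ref{trace}).
Finally, $M_y=[i\lambda H,M]$ is exactly (\ref{y-flow}).

To linearize the flows, let $\mathcal C$ be the Riemann surface
$\eta^2=\zeta R(\zeta)$. It has genus $g$ and carries the antiholomorphic
involution $\tau(\zeta,\eta)=(\bar\zeta,-\bar\eta)$. The $\tau$-invariant
classes in $H_1(\mathcal C,\Z)$ form a primitive isotropic lattice of rank
$g$. Choose a basis $\mathfrak a_1,\dots,\mathfrak a_g$ of this lattice and
complete it by cycles $\mathfrak b_j$ to a canonical basis. For nearby
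polynomials $R$, real or complex, we continue the same cycles. Let
$N_j(\zeta)d\zeta/\eta$ be the holomorphic differentials with
$\mathfrak a$-periods $\delta_{jl}$, and let $N_{j,g-1}$ be the coefficient of
$\zeta^{g-1}$ in $N_j$. Set
\begin{equation}
\label{frequencies}
k_j(R)=\frac{2i(-1)^gN_{j,g-1}}{\sqrt{R_{2g}}},\qquad
\omega_j(R)=\frac i2N_j(0).
\end{equation}
The next lemma is classical in substance \cite{DN,EF}. We prove it in our
normalization.

\begin{lemma}
\label{lemma-torus}
The map $(f,\beta)\mapsto ff^*+\zeta\beta^2$, into real polynomials of degree
at most $2g$ with constant term $1$, is a submersion at each point of
$\mathcal T_R$. There is a homeomorphism $\theta:\mathcal T_R\to\R^g/\Z^g$
that transforms (\ref{y-flow}) and (\ref{t-flow}) into $\theta_y=k(R)$ and
$\theta_t=\omega(R)$.
\end{lemma}

\begin{proof}
Every linear form on the complexified target tangent space can be written as
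$S\mapsto\sum_ic_iS(z_i)/(z_iR'(z_i))$. Suppose that it annihilates the image
of the differential. Then $\sum_ic_i\varphi(z_i)z_i^m/R'(z_i)=0$ for
$0\le m<g$ and $\varphi\in\{f,f^*,\beta\}$. By Lagrange interpolation,
$c_i\varphi(z_i)=G_\varphi(z_i)$ for some polynomial $G_\varphi$ of degree
less than $g$. The polynomial $G_f\varphi-G_\varphi f$ has $2g$ zeros and
smaller degree, so it vanishes. The polynomials $f,f^*,\beta$ have no common
zero, since the roots of $R$ are simple. Hence $f$ divides $G_f$. It follows
that all $G_\varphi$, and then all $c_i$, are zero. This proves the first
assertion. In particular, $\mathcal T_R$ is a nonempty compact manifold of
dimension $g$.

Associate with $(f,\beta)$ the divisor $D=\sum_j(\mu_j,\mu_j\beta(\mu_j))$. By
the Jacobi--Mumford correspondence \cite[Chapter IIIa]{Mu}, the class
$\xi=[D-g\infty]$ in the Jacobian determines $f$ up to a factor and
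$\zeta\beta$ modulo $f$. Since $f(0)=1$, it determines $(f,\beta)$.

The function $\eta-\zeta\beta$ has norm $-\zeta ff^*$. Its zeros are the point
$\zeta=0$, the divisor $D$, and the image of $\tau D$ under
$\eta\mapsto-\eta$. Therefore $\xi-\tau\xi$ does not depend on $(f,\beta)$,
and $\mathcal T_R$ is embedded in a coset of the group of $\tau$-fixed points
of the Jacobian. For a real curve with $s\ge1$ ovals, this group has dimension
$g$ and $2^{s-1}$ components \cite{GH}. Here the only oval lies over
$[-\infty,0]$. So the group is the connected torus spanned by the cycles
$\mathfrak a_j$. By invariance of domain, $\mathcal T_R$ fills the coset. Up
to additive constants, the coordinates on it are
$\theta_j=\sum_l\int^{\mu_l}N_j\,d\zeta/\eta$.

On the dense set where the $\mu_l$ are distinct and $\beta(\mu_l)\ne0$,
equations (\ref{y-flow}) and (\ref{t-flow}) give
$$
\partial_y\theta_j=2ie^{iW}\sum_l\frac{N_j(\mu_l)}{f'(\mu_l)},\qquad
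\partial_t\theta_j=-\frac i2\sum_l\frac{N_j(\mu_l)}{\mu_lf'(\mu_l)} .
$$
By the residue theorem these expressions equal $k_j$ and $\omega_j$. The
identities extend to $\mathcal T_R$ by continuity.
\end{proof}

\begin{lemma}
\label{lemma-nonresonance}
Let $R^0$ be the polynomial of a finite-gap profile. There are real
polynomials $R$, arbitrarily close to $R^0$, such that $k(R)=k(R^0)$ and the
numbers $\omega_1(R),\dots,\omega_g(R)$ are rationally independent.
\end{lemma}

\begin{proof}
We allow the roots $z_i$ to vary in a complex neighborhood of those of $R^0$.
Let
$$
dp=\frac{A(\zeta)\,d\zeta}{\eta},\qquad
dq=\frac{Q(\zeta)\,d\zeta}{\zeta\eta},\qquad \deg A=g,\quad\deg Q\le g,
$$
be the differentials with zero $\mathfrak a$-periods such that
$dp-d\sqrt\zeta$ is holomorphic at infinity and $Q(0)=1$. By Riemann's
bilinear relations, their vectors of $\mathfrak b$-periods are fixed nonzero
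multiples of $k$ and $\omega$.

{\em Step 1: deformations that preserve $k$.} For $R=R^0$ we have
$\Delta^2+h^2\eta^2=1$, so
$$
i\,d\log(\Delta+ih\eta)=\frac{\Delta'(\zeta)}{h(\zeta)}\,\frac{d\zeta}{\eta}.
$$
The function $\Delta'/h$ is entire. By (\ref{PW}) and Rouch\'e's theorem it
has $g$ zeros, so it is a real polynomial of degree $g$. The periods of the
left-hand side are real, whereas the periods of the right-hand side over
$\tau$-invariant cycles are imaginary. Thus the $\mathfrak a$-periods vanish,
and $A$ is proportional to $\Delta'/h$. The points $0$ and $z_i$ are simple
zeros of $1-\Delta^2$. Hence $A(0)\ne0$ and $A(z_i)\ne0$, and this remains
true near $R^0$.

Let $\delta$ denote a variation of the roots, taken at fixed $\zeta$. The
differential $\delta(dp)$ is odd in $\eta$ and has zero
$\mathfrak a$-periods. Its only poles are at the points $z_i$, where it has
the principal part of $d(-A(z_i)\,\delta z_i/\eta)$. Now $\delta k=0$ if and
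only if this differential is exact, that is, if and only if
\begin{equation}
\label{deformation}
\delta(dp)=d\chi,\qquad\chi=\frac{\zeta C(\zeta)}{\eta},\qquad
\delta z_i=-\frac{z_iC(z_i)}{A(z_i)}
\end{equation}
for a polynomial $C$ of degree less than $g$. Every such $C$ occurs: if
$\delta z_i$ is defined by the last formula, then $\delta(dp)-d\chi$ is
holomorphic with zero $\mathfrak a$-periods, and so vanishes.

The kernel of $dk$ therefore has dimension $g$, and $k$ is a submersion. The
set $\mathcal L=\{k=k(R^0)\}$ is a complex manifold of dimension $g$. Since
$k$ is real for real $R$, it is the complexification of its manifold of real
points.

{\em Step 2: a persistent resonance forces a common zero of $dp$ and $dq$.}
Suppose that the lemma is false. By Baire's theorem, there is
$n\in\Z^g\setminus\{0\}$ such that $n\cdot\omega=0$ on an open set of real
points of $\mathcal L$, and hence on a nonempty open set
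$\mathcal O\subset\mathcal L$. The nonzero polynomial $N=\sum_jn_jN_j$ then
vanishes at $\zeta=0$, so $g\ge2$.

After shrinking $\mathcal O$, the zeros of $A$ are holomorphic functions on
$\mathcal O$ with constant multiplicities. They are simple. Indeed, at a
persistent multiple zero $\nu$ we would have $d\chi=0$ for every $C$, which
fails for $C=\zeta-\nu$. Since $\deg N<g$, we may shrink $\mathcal O$ again
and choose a zero $\nu$ of $A$ with $N(\nu)\ne0$.

From now on, $\delta$ is the vector field (\ref{deformation}) on $\mathcal O$
with $C=A/(\zeta-\nu)$. Then $\chi\ne0$ over $\nu$. Put $c_0=dq/dp$, so that
$c_0\chi=Q/((\zeta-\nu)\eta)$, and consider
$$
\Xi=\delta(dq)-d(c_0\chi)-\varkappa\,dq .
$$
By (\ref{deformation}), the poles at the points $z_i$ cancel. We choose the
number $\varkappa$ so that the pole at $\zeta=0$ cancels too. The only
possible poles of $\Xi$ are then the two points over $\nu$, and it has no
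residues. Its $\mathfrak a$-periods vanish. So does its period over
$\sum_jn_j\mathfrak b_j$, because $n\cdot\omega\equiv0$ on $\mathcal O$. The
bilinear relation for $\Xi$ and $N\,d\zeta/\eta$ therefore gives
$$
0=\sum_{\zeta=\nu}\operatorname{Res}\,c_0\chi\,\frac{N\,d\zeta}{\eta}
=\frac{2Q(\nu)N(\nu)}{\nu R(\nu)} .
$$
Hence $Q(\nu)=0$ throughout $\mathcal O$. Consequently $c_0$ is regular over
$\nu$, the differential $\Xi$ is holomorphic, and $\Xi=0$.

{\em Step 3: a common zero cannot persist.} Define $c_{m+1}=dc_m/dp$. The
equations $\Xi=0$ and $\delta(dp)=d\chi$ give the case $m=0$ of
\begin{equation}
\label{chain}
\delta c_m=\chi c_{m+1}+\varkappa c_m .
\end{equation}
The other cases follow by applying $\delta$ to $dc_m=c_{m+1}dp$.

Suppose that $c_{m-1}$ is regular over $\nu$ throughout $\mathcal O$. Then
$c_m$ has at most a simple pole there, and $\delta c_m$ has at most a double
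pole. By (\ref{chain}), $c_{m+1}$ has at most a double pole. But $dp$ has a
simple zero, so a simple pole of $c_m$ would produce a triple pole of
$c_{m+1}$. By induction, all $c_m$ are regular over $\nu$.

Fix one curve of the family. At a point over $\nu$, take a local coordinate
$s$ with $dp=d(s^2)$. An odd power of $s$ in $c_0$ would give a pole in some
$c_m$. So $c_0$ and $c_1$ are even in $s$, whereas $\zeta$ is not. Since $c_0$
is not constant, the field $\C(c_0,c_1)$ defines a covering
$\mathcal C\to\mathcal C'$ of degree at least two. Moreover, $dp=dc_0/c_1$ is
the pull-back of a meromorphic differential on $\mathcal C'$.

A pole of order $r$ of that differential pulls back to a pole of order
$e(r-1)+1$ at each preimage, where $e$ is the ramification index. But $dp$ has
only one pole, and its order is two. Hence some point of $\mathcal C'$ has a
single preimage, with $e=1$. The covering thus has degree one, a
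contradiction.
\end{proof}

We can now show that the threshold in Theorem \ref{theorem-global} is sharp.

\begin{theorem}
\label{theorem-breaking}
The following statements hold in $\mathcal X_\ell$.
\begin{itemize}
\item[(i)] The open set $\{\Theta>\pi/2\}$ contains an open dense subset on
which every solution breaks in finite time in the sense of (\ref{breaking}).
\item[(ii)] The open set $\{\Theta<\pi/2\}$ contains a dense $G_\delta$ subset
on which
$$
\sup_{t\ge0}\|u_x(t,\cdot)\|_{L^\infty}=\tan\Theta(u_0).
$$
\item[(iii)] The closed set $\{\Theta=\pi/2\}$ is nowhere dense.
\end{itemize}
In particular, on an open dense subset of $\mathcal X_\ell$ the solution
breaks if and only if $\Theta(u_0)>\pi/2$.
\end{theorem}

\begin{proof}
Let $(w,U)$ be any $\pi$-periodic solution of $w_t=U$, $U_y=\sin w$ with
$w(0,\cdot)=w_0\in\mathcal W$. Then $\int_0^\pi\sin w\,dy=0$ at all times.
Hence $\int_0^\pi U\cos w\,dy=0$, and $l=\int_0^\pi\cos w\,dy>0$ is constant.
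Thus
\begin{equation}
\label{ODE}
w_t(y)=\int_0^y\sin w\,dy'
-\frac1l\int_0^\pi\cos w(y')\int_0^{y'}\sin w\,dy''\,dy' .
\end{equation}
With $l$ fixed by $w_0$, this is an ordinary differential equation in
$C[0,\pi]$ with a globally Lipschitz right-hand side. Its solution is unique,
global, and continuous in $w_0$. Therefore
$$
S(w_0)=\sup_{t\ge0}\|w(t,\cdot)\|_{L^\infty}
$$
is lower semicontinuous on $\mathcal W$. By Lemma \ref{lemma-char}, the
solution of (\ref{ODE}) is the slope angle of the solution of (\ref{SP}) on
$[0,T)$. In particular, $S(w_0)>\pi/2$ implies $T<\infty$.

We claim that, for each $\varepsilon>0$, the open set
$\mathcal G_\varepsilon=\{S>\Theta-\varepsilon\}$ is dense in $\mathcal W$. By
Lemma \ref{lemma-density}, it suffices to approximate a finite-gap profile
$w^0$. Let $R^0$ be its polynomial, and let $(f^0,\beta^0)$ be the point of
its orbit at $y=0$. Take $R\to R^0$ as in Lemma \ref{lemma-nonresonance}. By
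the submersion property, there are points of $\mathcal T_R$ that tend to
$(f^0,\beta^0)$.

Evolve these points by the flows (\ref{y-flow}) and (\ref{t-flow}), which
commute by Lemma \ref{lemma-torus}. Since $\pi k(R)=\pi k(R^0)\in\Z^g$, the
result is $\pi$-periodic in $y$. Let $w^R$ be $W$ plus the multiple of $2\pi$
for which $w^{R^0}(0,\cdot)=w^0$. Then $w^R(0,\cdot)\to w^0$ in $C^1$. By
(\ref{SG-torus}), $w^R(0,\cdot)$ belongs to $\mathcal W$ and $w^R$ solves
(\ref{ODE}).

The forward orbit in $t$ is dense in $\mathcal T_R$ by Kronecker's theorem.
Hence (\ref{extremal}) gives
$$
S(w^R(0,\cdot))\ge\Theta_R\longrightarrow\Theta(w^0).
$$
Since $\Theta$ is continuous, the claim follows.

The claim shows that the open set $\{S>\pi/2\}\cap\{\Theta>\pi/2\}$ is dense
in $\{\Theta>\pi/2\}$, which proves (i). On the dense $G_\delta$ set
$\bigcap_j\mathcal G_{1/j}$ we have $S\ge\Theta$. Together with Theorem
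\ref{theorem-global}, this proves (ii). Statement (iii) follows from Lemma
\ref{lemma-density}.
\end{proof}

\begin{corollary}
\label{corollary-sub}
Let $u_0\in\mathcal X_\ell$ be nonzero. For every sufficiently large integer
$n$, there are data arbitrarily close to $u_0$ in $\mathcal X_{n\ell}$ whose
solutions break in finite time.
\end{corollary}

\begin{proof}
By (\ref{bound}), $\Theta(u_0)>0$. So $\Delta(\lambda_0)=\pm1$ for some
$\lambda_0$ in the open first quadrant. Take a disc around $\lambda_0$ in this
quadrant on which $\arg\lambda\ge\frac12\arg\lambda_0$. By the open mapping
theorem, there is $c>0$ such that $\Delta$ takes at least $cn$ of the values
$\cos(\pi j/n)$, $0\le j\le n$, in this disc. At each such point $M^n$ has the
eigenvalue $1$ or $-1$. Hence the functional (\ref{Theta}) for the period
$n\ell$ is at least $cn\arg\lambda_0$, and Theorem
\ref{theorem-breaking}(i) applies for large $n$.
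\end{proof}

\begin{remark}
\label{remark-exception}
A small nonzero $u_0\in\mathcal X_\ell$ has a global solution by Theorem
\ref{theorem-global}. As an element of $\mathcal X_{n\ell}$ with $n$ large, it
satisfies $\Theta>\pi/2$. Thus Theorem \ref{theorem-breaking}(i) cannot be
extended to all data.
\end{remark}

\section{Global existence on an infinite line}

Let $u_0\in H^2(\R)$. The slope angle of Lemma \ref{lemma-char} belongs to
$H^1(\R)$, and
$$
E_1=\int_\R(1-\cos w)\,dy,\qquad E_2=\int_\R w_y^2\,dy .
$$
The vectors $e_\pm(w)=2^{-1/2}(e^{iw/2},\pm e^{-iw/2})$ are orthonormal and
satisfy $He_\pm=\pm e_\pm$. The monodromy matrix is now replaced by Jost
solutions. We construct them for $\im\lambda>0$, where no additional decay of
$u_0$ is needed.

\begin{lemma}
\label{lemma-Jost}
For $\im\lambda>0$, problem (\ref{Lax}) has solutions
$e^{\pm i\lambda y}\psi^\pm(y,\lambda)$ with $\psi^\pm\to e_\pm(0)$ as
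$y\to\pm\infty$. They are analytic in $\lambda$ and satisfy $|\psi^\pm|\le1$
and
\begin{equation}
\label{Jost}
|1-(\psi^\pm,e_\pm(w))|\le\frac{E_2}{8\im\lambda},\qquad
|1-(\psi^\pm,e_\pm(0))|\le\frac{E_1|\lambda|^2}{\im\lambda}.
\end{equation}
The function $a(\lambda)=\det(\psi^-,\psi^+)$ depends continuously on
$w\in H^1(\R)$ and is conserved by (\ref{SP}). It satisfies $|a|\le1$ and
\begin{equation}
\label{a-bound}
a(i\kappa)>0,\qquad
1-a(i\kappa)\le\min\left\{E_1\kappa,\frac{E_2}{8\kappa}\right\},\qquad\kappa>0 .
\end{equation}
\end{lemma}

\begin{proof}
We treat $\psi^-$; the case of $\psi^+$ is symmetric. With
$d=(\psi,e_+(w))$, the equation for $\psi^-$ is $\psi_y=2i\lambda d\,e_+(w)$.
It is contractive, since $\partial_y|\psi|^2=-4\im\lambda\,|d|^2$.

Start from $\psi(r)=e_-(w(r))$ and put $\alpha=(\psi,e_-(w))$. Then
$|\alpha_y|=\frac12|w_yd|$ and
$$
4\im\lambda\int_r^y|d|^2\,dy'=1-|\psi(y)|^2\le2|1-\alpha(y)| .
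$$
The Cauchy--Schwarz inequality gives
$$
\tfrac12|\psi(y)-e_-(w(y))|^2\le|1-\alpha(y)|\le
\frac{1}{8\im\lambda}\int_r^yw_y^2\,dy' .
$$
By this estimate and contractivity, the solutions converge as $r\to-\infty$,
locally uniformly in $\lambda$ and uniformly on compact sets of $w$. This
defines $\psi^-$ and proves the first bound in (\ref{Jost}). The second is
proved in the same way with $\alpha_0=(\psi^-,e_-(0))$, for which
$|\partial_y\alpha_0|=2|\lambda d\sin\frac w2|$.

The determinant $a$ does not depend on $y$, and it is the limit of both
$\alpha$ and $\alpha_0$ as $y\to+\infty$. For $\lambda=i\kappa$, the symmetry
$\sigma_1\bar H\sigma_1=H$ gives
\begin{equation}
\label{symmetry}
\psi_2^\pm=\pm\overline{\psi_1^\pm},\qquad
a=2\re\big(\psi_1^-\overline{\psi_1^+}\big).
\end{equation}
By (\ref{cone}), $(\sigma_1\psi^-,\psi^-)<0<(\sigma_1\psi^+,\psi^+)$, so
$a(i\kappa)\ne0$. Together with (\ref{Jost}), this proves (\ref{a-bound}).

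Let $\Psi(y,r)$ be the transfer matrix of (\ref{Lax}) from $r$ to $y$. The
matrix $Y=e^{i\lambda(y-r)}\Psi(y,r)$ is a contraction, and
$(Ye_-(0),e_-(0))\to a$ as $y\to+\infty$ and $r\to-\infty$. By
(\ref{curvature}), $Y_t=V(y)Y-YV(r)$. In this matrix element the terms with
$\sigma_1$ cancel. Its time derivative is therefore bounded by
$\frac12(|U(t,y)|+|U(t,r)|)$, which tends to zero locally uniformly in $t$.
Hence $a$ is conserved.
\end{proof}

The function $a$ is the reciprocal of the transmission coefficient. Its
boundary values exist for almost every real $\lambda$, and
$b(\lambda)=\sqrt{1-|a(\lambda)|^2}$ is even because $a$ is real on the
imaginary axis. We define
\begin{equation}
\label{Theta-line}
\Theta_\R(u_0)=\frac2\pi\int_0^\infty
\log\frac{1+b(\lambda)}{a(i\lambda)}\,\frac{d\lambda}{\lambda}.
\end{equation}

\begin{theorem}
\label{theorem-line}
The functional $\Theta_\R$ is finite and upper semicontinuous on $H^2(\R)$.
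For every $u_0\in H^2(\R)$, the solution of (\ref{SP}) satisfies
$$
\arctan\|u_x(t,\cdot)\|_{L^\infty}\le\Theta_\R(u_0),\qquad t\in[0,T).
$$
If $\Theta_\R(u_0)<\pi/2$, then $T=\infty$.
\end{theorem}

\begin{proof}
The bounded subharmonic function $|a|^2$ lies below its Poisson integral.
Hence
$$
\frac2\pi\int_0^\infty\frac{\kappa\,b^2}{\kappa^2+\lambda^2}\,d\lambda
\le1-a(i\kappa)^2\le2(1-a(i\kappa)).
$$
Using (\ref{a-bound}) and letting $\kappa\to\infty$ and $\kappa\to0$, we get
\begin{equation}
\label{b-bound}
\frac2\pi\int_0^\infty b^2\,d\lambda\le\frac{E_2}{4},\qquad
\frac2\pi\int_0^\infty\frac{b^2}{\lambda^2}\,d\lambda\le2E_1 .
\end{equation}
By (\ref{a-bound}) and (\ref{b-bound}), the integral (\ref{Theta-line})
converges at both ends, locally uniformly in $u_0$. If the data converge in
$H^2(\R)$, the functions $a$ converge locally uniformly in the half-plane, and
their boundary values converge weakly-$*$. The function
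$\log(1+\sqrt{1-|a|^2})$ is concave in $a$ on the unit disc. This gives upper
semicontinuity.

Fix $t$ and $y$, and consider the bounded analytic function
$\phi(\lambda)=2\psi_1^-\psi_1^+$. Any vectors $\xi,\xi'\in\C^2$ satisfy
Buzano's inequality and Lagrange's identity,
$$
2|\xi_1\xi_1'|\le|\xi||\xi'|+|(\xi,\xi')|,\qquad
|(\xi,\xi')|^2+|\det(\xi,\xi')|^2=|\xi|^2|\xi'|^2 .
$$
From these and (\ref{symmetry}) we obtain the analogue of (\ref{signs}):
\begin{equation}
\label{signs-line}
|\phi(\lambda)|\le1+\sqrt{1-|a(\lambda)|^2},\qquad
|\phi(i\kappa)|\ge a(i\kappa)>0 .
\end{equation}
By (\ref{Jost}), in each sector $\varepsilon\le\arg\lambda\le\pi-\varepsilon$
we have
$$
\phi=1+O(|\lambda|^{1/2})\ \mbox{ as }\lambda\to0,\qquad
\phi=e^{iw(y)}+O(|\lambda|^{-1/2})\ \mbox{ as }\lambda\to\infty .
$$
Thus
$$
J(\vartheta)=\int_0^\infty\log|\phi(re^{i\vartheta})|\,\frac{dr}{r}
$$
is finite on $(0,\pi)$. It is convex, since $\log|\phi|$ is subharmonic in the
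variables $(\log r,\vartheta)$.

The function $\phi$ has no zeros in a narrow sector around the imaginary axis.
By the Cauchy--Riemann equations, $-J'(\pi/2)$ is the increment of $\arg\phi$
along this axis. This increment equals $w(y)$ modulo $2\pi$, so
$|J'(\pi/2)|\ge|w(y)|$. By convexity,
$$
\frac\pi2|w(y)|\le\sup_\vartheta J(\vartheta)-J(\pi/2).
$$
By (\ref{signs-line}), $\log|\phi|$ lies below the Poisson integral of the
even function $\log(1+b)$. Integration along a ray gives
$$
J(\vartheta)\le\int_0^\infty\log(1+b(\lambda))\frac{d\lambda}{\lambda},
\qquad\mbox{while}\qquad
J(\pi/2)\ge\int_0^\infty\log a(i\kappa)\frac{d\kappa}{\kappa}.
$$
Hence $|w(y)|\le\Theta_\R$. The conservation of $a$ and Lemma
\ref{lemma-char} complete the proof.
\end{proof}

The pulses of \cite{SS2} correspond to the sine--Gordon breathers
$$
w=-4\arctan\frac{m\sin(n(y-t))}{n\cosh(m(y+t))},\qquad n=\sqrt{1-m^2},
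\quad 0<m<1 .
$$
Their largest slope angle is $4\arcsin m$, so they remain smooth graphs
exactly when $m<\sin\frac\pi8$.

\begin{corollary}
\label{corollary-pulse}
Every pulse with $m<\sin\frac\pi8$ has a neighborhood in $H^2(\R)$ in which
all solutions of (\ref{SP}) are global.
\end{corollary}

\begin{proof}
The breather is reflectionless, and $a$ is the Blaschke product with zeros
$\frac12(\pm n+im)$. Thus $b=0$ and $\log a(i\kappa)=2k_\mu(\kappa)$ with
$\mu=\frac12(m-in)$. Formula (\ref{integral}) gives
$\Theta_\R=4\arcsin m<\pi/2$. The set $\{\Theta_\R<\pi/2\}$ is open by Theorem
\ref{theorem-line}.
\end{proof}

\begin{remark}
Let $\sigma=\sqrt{E_1E_2/8}<1$. After a dilation, $E_1=E_2/8=\sigma$. The
Cauchy--Schwarz inequality with (\ref{b-bound}), together with
(\ref{a-bound}), gives
$$
\Theta_\R\le2\sqrt\sigma+\frac4\pi\,\frac{\sigma}{1-\sigma}.
$$
The hypothesis of Theorem \ref{theorem-PS} is $\sigma<\frac18$, and it implies
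$\Theta_\R<0.9$. Thus Theorem \ref{theorem-line} contains Theorem
\ref{theorem-PS}.
\end{remark}

\appendix
\section{Appendix A: \\Density of finite-gap profiles}

Density of finite-gap potentials is well known for Dirac operators; see
\cite{DM}. We give a direct proof of the version needed here, in which the
potential $\rho=\frac12w_y$ is real, has zero mean, and has only simple
non-real eigenvalues. The constraint $\int_0^\pi\sin w\,dy=0$ can be ignored.
Near $\mathcal W$ it is restored by subtracting the small constant
$\arg\int_0^\pi e^{iw}dy$, which does not change $\Delta$.

We first record how a double eigenvalue splits. Let $\Phi(y)$ be the
fundamental matrix of (\ref{ZS}) with $\Phi(0)=I$, at a real $\lambda_0$ where
$\Phi(\pi)=\pm I$. Replace $\lambda_0$ by $\lambda_0+z$ and $\rho$ by
$\rho+s\varphi$. The monodromy matrix becomes
$\pm(I+izK_1-isK_2)+O(|z|^2+s^2)$, where
$$
K_1=\int_0^\pi\Phi^{-1}\sigma_1\Phi\,dy,\qquad
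K_2=\int_0^\pi\varphi\,\Phi^{-1}\sigma_3\Phi\,dy
$$
are Hermitian and traceless. Since $1-\Delta^2$ is the determinant of the
traceless part of the monodromy matrix,
\begin{equation}
\label{splitting}
1-\Delta^2=\tfrac12\tr(zK_1-sK_2)^2+O(|z|^3+|s|^3).
\end{equation}
If $K_1$ and $K_2$ are linearly independent, this quadratic form is positive
definite for real $(z,s)$. For small real $s\ne0$, the double zero then splits
into a conjugate pair with $|\im z|\ge c|s|$. When $\Phi=e^{iny\sigma_1}$ and
$\varphi=\cos2ny$, we have $K_1=\pi\sigma_1$ and $K_2=\frac\pi2\sigma_3$. The
other harmonics of $\varphi$ do not contribute to $K_2$.

\begin{proof}[Proof of Lemma \ref{lemma-density}]
{\em Step 1: simple zeros.} Let $w^0\in\mathcal W$. Choose a connected open
neighborhood $\mathcal N\subset H^1$ of the segment $\{sw^0:0\le s\le1\}$ on
which Lemma \ref{lemma-zeros} holds with a single $n_0\ge1$. The discriminant
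of the $2n_0$ zeros of $P$ in $|\zeta|<(n_0+\frac12)^2$ is real analytic on
$\mathcal N$. By (\ref{splitting}), it is nonzero for
$\rho=s\sum_{n\le n_0}\cos2ny$ with small $s\ne0$. Hence it is nonzero on an
open dense set $\mathcal N'\subset\mathcal N$.

The remaining zeros lie in conjugate pairs in disjoint discs, so each pair is
either simple or real. Thus all non-real zeros of $P$ are simple on
$\mathcal N'$.

{\em Step 2: closing the high gaps.} Take a trigonometric polynomial in
$\mathcal N'$ close to $w^0$, and let $\rho^0$ be its potential. Let $n_1$ be
larger than $n_0$ and than the degree of this polynomial. Let $\mathcal K$ be
the set of sequences $\xi_n=(\xi_{n1},\xi_{n2},\xi_{n3})\in\R^3$, $n>n_1$,
with $|\xi_n|\le n^{-3/4}$. It is compact and convex in $\ell^2$. For
$\xi\in\mathcal K$, define a zero-mean potential $\rho$ and real numbers
$\lambda_n$ by
$$
\rho_y=\rho^0_y+4\sum_{n>n_1}(\xi_{n2}\cos2ny+\xi_{n3}\sin2ny),\qquad
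\lambda_n=n+\frac1n\left(\xi_{n1}-\frac1{2\pi}\int_0^\pi\rho^2dy\right).
$$
Then $\|\rho-\rho^0\|_{H^1}=O(n_1^{-1/4})$.

The periodic substitution $Z=e^{i\vartheta\sigma_2/2}\Phi$, with
$\vartheta=\arctan(\rho/\lambda)$, turns (\ref{ZS}) into
$$
Z_y=i\left(\sqrt{\lambda^2+\rho^2}\,\sigma_1+\tfrac12\vartheta_y\sigma_2\right)Z .
$$
At $\lambda=\lambda_n$, the matrix in parentheses equals
$$
\lambda_n\sigma_1+\frac1{2n}(\rho^2\sigma_1+\rho_y\sigma_2)+O(n^{-3})
\quad\mbox{in }L^1(0,\pi).
$$
First-order perturbation of $e^{iny\sigma_1}$ shows that the monodromy matrix
is
$$
(-1)^n\left[I+\frac{i\pi}{n}(\xi_{n1}\sigma_1+\xi_{n2}\sigma_2+\xi_{n3}\sigma_3)
+O(n^{-2})\right],
$$
uniformly in $\xi$ and $n_1$. This matrix belongs to $SU(2)$. Hence its
traceless part vanishes if and only if $\xi_n=r_n(\xi)$, where
$r_n:\mathcal K\to\R^3$ is continuous and $|r_n|\le C/n$.

For large $n_1$, the map $\xi\mapsto(r_n(\xi))$ sends $\mathcal K$
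continuously into itself. By Schauder's theorem it has a fixed point. For the
corresponding potential, $\lambda_n$ is a real double zero of $1-\Delta^2$ for
every $n>n_1$. As $n_1\to\infty$, the resulting profiles tend to the chosen
trigonometric polynomial, so they eventually lie in $\mathcal N'$. They are
therefore finite-gap profiles, and density is proved.

{\em Step 3: $\Theta$ is not locally constant.} Let $\rho$ be the potential of
a finite-gap profile. For large $n$, the number $\lambda_0=\sqrt{\zeta_n}$ is
real, and $\Phi(\pi)=\pm I$ by (\ref{det}). Also $\Phi-e^{iny\sigma_1}\to0$
uniformly in $y$ as $n\to\infty$. So $K_1$ and $K_2$ are linearly independent
for $\varphi=\cos2ny$ with $n$ large.

Let $\Theta(s)$ correspond to $\rho+s\varphi$. The finitely many non-real
zeros at $s=0$ are simple, so their arguments are smooth in $s$. The $n$th
pair contributes at least $c|s|$ to $\Theta(s)$, and all other contributions
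are nonnegative. Hence
$$
\Theta(s)+\Theta(-s)-2\Theta(0)\ge2c|s|-O(s^2)>0
$$
for small $s\ne0$.
\end{proof}

\end{document}
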